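\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\offdiag}{offdiag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ones}{\bs{1}}
\newcommand{\zeros}{\bs{0}}
\newcommand{\ee}{\bs{e}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Componentwise accuracy for Markov-modulated models\\ at every time horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
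\maketitle

\begin{abstract}
The stationary distribution of a finite Markov chain is determined to high relative accuracy by its rates, and the GTH algorithm computes it to that accuracy. We extend both facts to time-dependent quantities. If the rates of an $n$-state chain undergo a relative perturbation of size $\eps$, then the joint law of its occupation times and current state is bounded above and below, up to a factor $\exp(9n^4\eps)$, by the corresponding laws of the original chain with slightly rescaled holding times. The bounds hold for all times and all events, however rare, with no assumption on the chain. They carry over to every Markov-modulated L\'evy process, to the matrix exponential, and to the invariant distribution of reflected Markov-modulated Brownian motion. We also give a subtraction-free algorithm that computes all entries of $\exp(tQ)$ above a prescribed threshold to high relative accuracy. Its cost and its error bound depend neither on $t$ nor on the rates in the generator $Q$.
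\end{abstract}

\section{Introduction}
Let $\phi(t)$ be a continuous-time Markov chain on $\St=\{1,\dots,n\}$ with generator $Q=(q_{ab})$. Many stochastic models are built by attaching to it a level $Y(t)$, which evolves as a L\'evy process $\xi_a$ while $\phi(t)=a$. Examples are fluid flows, Markov reward models, Markov-modulated Poisson processes and Markov-modulated Brownian motion (MMBM)~\cite{Asm95}. In the absence of boundaries we can write
\begin{equation}\label{eq:level}
Y(t)=\sum_{a\in\St}\xi_a(L_a(t)),\qquad L_a(t)=\int_0^t 1_{\{\phi(s)=a\}}\,ds,
\end{equation}
with the $\xi_a$ independent of each other and of $\phi$. Hence $Q$ enters the time-$t$ distribution of all these models through one object: the joint law of $\phi(t)$ and of the vector $L(t)$ of \emph{occupation times}. We denote this law by $\Law^Q_{i,t}$, where $i=\phi(0)$.

The probabilities of interest in applications are often tiny, so one wants to bound the relative error in each of them. For the stationary distribution of $\phi$ the picture is complete. O'Cinneide~\cite{OC93} showed that relative errors $\eps$ in the rates cause relative errors $O(n\eps)$ in every component, whatever the chain, and that the GTH algorithm~\cite{GTH85} is accurate in the same sense. This approach has been extended to M-matrix inverses~\cite{AXY02}, Riccati equations and fluid queues~\cite{XXL12,NP15}, the invariant pair of an MMBM~\cite{NP16,LXL20} and square roots~\cite{BIMM26}; see~\cite{INP26} for a recent account.

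Time-dependent quantities have remained outside this theory. Even for $\exp(tQ)$, the componentwise perturbation bounds of Xue and Ye~\cite{XY08}, and the error bounds of the algorithms built on them~\cite{XY13,SGX14}, grow with $t\max_a|q_{aa}|$. For this reason Nguyen and Poloni~\cite[Section~2.2]{NP16}, who need an exponential to evaluate the invariant density of an MMBM, regard an algorithm of GTH type as unattainable for that step. For example, let states $1$ and $2$ exchange at rate $10^{12}$, let state $2$ fail at rate $10^{-12}$, and let $t=10^{12}$. The survival probability is about $e^{-1/2}$ and is insensitive to the three rates, but these bounds allow errors to be amplified by $10^{24}$.

O'Cinneide's theorem cannot extend literally, for two reasons. First, the probability $e^{-qt}$ of staying in a state with exit rate $q$ has relative condition number $qt$. Second, if $Q$ and $\widetilde Q$ have different stationary distributions, then $\Law^Q_{i,t}$ and $\Law^{\widetilde Q}_{i,t}$ become mutually singular as $t\to\infty$. Both effects can be undone by adjusting the speed at which time passes in each state.

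Our main result, Theorem~\ref{thm:main}, says that there are no other obstructions. If corresponding rates of $Q$ and $\widetilde Q$ agree within a factor $e^{\eps}$, then there is a diagonal matrix $\Theta$ with entries in $[e^{-n\eps},e^{n\eps}]$ such that, with $\sigma=9n^2\eps$,
\[
e^{-n^2\sigma}\,\Law^{e^{\sigma}\Theta Q}_{i,t}\;\le\;\Law^{\widetilde Q}_{i,t}\;\le\;e^{n^2\sigma}\,\Law^{e^{-\sigma}\Theta Q}_{i,t}\qquad\text{for all $i$ and $t$.}
\]
These are inequalities between measures, so they apply to every event. The generators $e^{\pm\sigma}\Theta Q$ have the same jump chain as $Q$. Thus arbitrary relative errors in the $n(n-1)$ rates reduce to relative errors in $n$ clock speeds, simultaneously for all models of the form~\eqref{eq:level}.

Our second result, Theorem~\ref{thm:alg}, is the algorithmic counterpart for the exponential. With machine precision $\uu$, one GTH inversion and about $2\log_2(1/\uu)$ normalized squarings give all entries of $\exp(tQ)$ to high relative accuracy, up to an absolute threshold that enters the bound only through its logarithm. This does not conflict with the sharpness of the bounds in~\cite{XY08}, where the diagonal is perturbed independently of the other entries.

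Earlier bounds that are uniform in time are of a different kind. Those in~\cite{Mit03} are normwise and involve the rate of convergence to equilibrium. The Dirichlet form method~\cite{DS93} compares eigenvalues rather than individual probabilities. Closest in spirit is~\cite{BGP}, where the local times of a nearly independent chain are compared in total variation with those of an independent sequence. Our proofs use three existing ideas: the formula for the density of occupation times~\cite{BHK07,HKST}, path switching for random currents~\cite{EL}, and Yao's steepest increase theorem~\cite{Yao02}.

Section~\ref{sec:prelim} collects the known facts that we need. In Section~\ref{sec:derivation} we prove the comparison theorem, first for chains with a common invariant vector and then in general, and we apply it to the exponential and to MMBM. Section~\ref{sec:stability} contains the algorithm and its error analysis.

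\section{Assumptions and preliminaries}\label{sec:prelim}

\subsection{Generators and triplet representations}
Throughout, $n\ge2$ and inequalities between arrays are componentwise. A \emph{generator} has nonnegative off-diagonal entries, called rates, and zero row sums. It need not be irreducible. For nonnegative arrays of equal size we set
\[
\dist(A,B)=\inf\{\eps\ge0: e^{-\eps}A\le B\le e^{\eps}A\}.
\]
For generators, $\dist(Q,\widetilde Q)$ refers to the rates only.

For a set $T$ of arcs, let $q_T=\prod_{ab\in T}q_{ab}$. Let $\tau_j(Q)$ be the sum of $q_T$ over the spanning trees of $\St$ directed towards $j$. If $Q$ is irreducible, the Markov chain tree theorem says that the row vector $\bs\tau(Q)$ is positive and $\bs\tau(Q)Q=\zeros$. Since a tree has $n-1$ arcs,
\begin{equation}\label{eq:tree}
\dist(\bs\tau(Q),\bs\tau(\widetilde Q))\le(n-1)\dist(Q,\widetilde Q).
\end{equation}

The M-matrix $I-Q$ is determined by its off-diagonal entries and the relation $(I-Q)\ones=\ones$, that is, by the \emph{triplet representation} $(\offdiag(-Q),\ones,\ones)$. It is known (see~\cite{AXY02} and~\cite[Section~2.2]{INP26}) that
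\begin{equation}\label{eq:resolvent}
\dist\bigl((I-Q)^{-1},(I-\widetilde Q)^{-1}\bigr)\le2n\dist(Q,\widetilde Q).
\end{equation}
We use the standard model of floating-point arithmetic, without underflow or overflow. If $n^3\uu\le1$, the GTH algorithm computes from the triplet a matrix $\widehat W$ with
\begin{equation}\label{eq:gth}
\dist\bigl(\widehat W,(I-Q)^{-1}\bigr)=O(n^3\uu);
\end{equation}
see~\cite{OC93,AXY02}. Here and below, the constants in $O(\cdot)$ are absolute. No data-dependent higher-order terms are hidden in~\eqref{eq:gth}: each of the $n$ elimination steps moves a triplet by a distance $O(n\uu)$, and inversion amplifies this distance by at most $2n$.

\subsection{The steepest increase property}
The following property was conjectured by O'Cinneide~\cite{OC99} and proved by Yao~\cite{Yao02}; see also~\cite{HHHT19}.

\begin{theorem}[\cite{Yao02}]\label{thm:yao}
If $f$ is a phase-type density of order $n$, then $f(t)/t^{n-1}$ is nonincreasing for $t>0$. Consequently, so is each entry of $\exp(tQ)/t^{n-1}$, for every $n\times n$ generator $Q$.
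\end{theorem}

To obtain the second sentence from the first, kill an irreducible chain at rate $z$ in state $j$, divide the density of its lifetime by $z$, and let $z\to0$. Reducible chains follow by continuity. We use this theorem only in Section~\ref{sec:stability}.

\subsection{Flows and occupation times}
A \emph{flow} is a family $M=(M_{ab})_{a\ne b}$ of nonnegative numbers. Its mass and its divergence are
\[
|M|=\sum_{a\neq b} M_{ab},\qquad \partial M=\sum_{a\ne b} M_{ab}(\ee_a-\ee_b),
\]
where the $\ee_a$ are the coordinate vectors. A flow with $\partial M=\zeros$ is a \emph{circulation}. By a cycle we always mean a simple directed cycle. Every circulation is a nonnegative combination of cycles. Every flow is the sum of a circulation and a nonnegative combination of simple paths, whose coefficients add up to $\frac12\|\partial M\|_1$.

Given a flow $\mu$, let the $M_{ab}$ be independent Poisson variables with means $\mu_{ab}$, and define
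\[
Z_\mu(\bs\beta)=\PP(\partial M=\bs\beta),\qquad \bs\beta\in\mathbb Z^n .
\]
The next formula appears in~\cite[Proposition~2.1]{HKST} for symmetric rates; see also~\cite{BHK07}. We recall its proof, which does not use symmetry.

\begin{lemma}\label{lem:density}
Let $i,j\in R\subseteq\St$ and $\phi(0)=i$. On the event that $\phi(t)=j$ and the set of states visited up to time $t$ is $R$, the vector $L(t)$ has density
\begin{equation}\label{eq:density}
\rho_Q(\bs\ell)=\sum_T q_T\,Z_\mu(\bs\beta_T),\qquad \mu_{ab}=\ell_aq_{ab},\quad \bs\beta_T=\ee_i-\ee_j-\partial T .
\end{equation}
Here $T$ ranges over the spanning trees of $R$ directed towards $j$, viewed as $0$--$1$ flows. The vector $\bs\ell\ge\zeros$ has support $R$ and sum $t$, and the reference measure is Lebesgue measure in $|R|-1$ of its coordinates (a unit mass if $|R|=1$).
\end{lemma}
\begin{proof}
Consider a walk from $i$ to $j$ with vertex set $R$. Its last exits from the states of $R\setminus\{j\}$ form a tree $T$ as above. Let $M$ count its other steps, and put $m_a=\sum_bM_{ab}$. Then $\partial M=\bs\beta_T$, and the walk makes $m_a+1$ sojourns in each $a\in R$. Integrating over their lengths, we find that it contributes
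\[
q_T\prod_{a\ne b}q_{ab}^{M_{ab}}\prod_{a\in R}\frac{\ell_a^{m_a}}{m_a!}\,e^{q_{aa}\ell_a}
\]
to the density. Conversely, fix $T$ and an integer flow $M$ on $R$ with $\partial M=\bs\beta_T$. By the BEST theorem, the corresponding walks are in bijection with the orderings of the $m_a$ steps out of each state $a$, so there are $\prod m_a!/\prod M_{ab}!$ of them. Their total contribution is $q_Te^{-|\mu|}\prod\mu_{ab}^{M_{ab}}/M_{ab}!$. Finally, a flow with divergence $\bs\beta_T$ and no steps starting outside $R$ has no steps ending outside $R$. Hence the sum over $M$ is $q_TZ_\mu(\bs\beta_T)$.
\end{proof}

\section{Derivation of the comparison theorem}\label{sec:derivation}
We shall compare the sums~\eqref{eq:density} term by term. When $Z_\mu(\bs\beta)>0$, let $\overline M=\EE[M\mid\partial M=\bs\beta]$. The form of the Poisson weights gives
\begin{equation}\label{eq:mean}
\overline M_{ab}=\mu_{ab}\frac{Z_\mu(\bs\beta-\ee_a+\ee_b)}{Z_\mu(\bs\beta)},\qquad
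\mu_{ab}\frac{\partial}{\partial\mu_{ab}}\log Z_\mu(\bs\beta)=\overline M_{ab}-\mu_{ab}.
\end{equation}
The differences $\overline M_{ab}-\mu_{ab}$ can be as large as $t\max_a|q_{aa}|$. Our task is to show that certain combinations of them are bounded above in terms of $n$ alone.

\subsection{A switching inequality}
For symmetric $\mu$ and $\bs\beta=\zeros$, the next lemma is a case of Ginibre's inequality for the XY model~\cite{Gin70}. The proof uses path switching, in the manner of van Engelenburg and Lis~\cite{EL}.

\begin{lemma}\label{lem:switch}
For every flow $\mu$, every $\bs\beta\in\mathbb Z^n$ and all states $a,b,c$ with $b\notin\{a,c\}$,
\[
Z_\mu(\bs\beta-\ee_a+\ee_b)\,Z_\mu(\bs\beta-\ee_b+\ee_c)\le Z_\mu(\bs\beta)\,Z_\mu(\bs\beta-\ee_a+\ee_c).
\]
\end{lemma}
\begin{proof}
Let $M,M'$ be independent Poisson flows with mean $\mu$. Each side is the probability of an event that prescribes $\partial M$ and $\partial M'$, and both events prescribe the same value of $\partial(M+M')$. Condition on $M+M'$, viewed as a multigraph with labelled edges. Each edge belongs to $M$ or to $M'$ independently with probability $1/2$. Reversing the edges of $M'$ therefore gives a uniformly random orientation of the underlying undirected multigraph, and its divergence is $\partial M-\partial M'$. So it suffices to show that a loopless multigraph has no more orientations with divergence $2\ee_b-\ee_a-\ee_c$ than with divergence $\ee_a-\ee_c$.

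Attach a new leaf $a'$ to $a$ and another new leaf $c'$ to $c$. The two classes of orientations correspond to those of the enlarged graph with divergences
\[
2\ee_b-\ee_{a'}-\ee_{c'}\qquad\text{and}\qquad\ee_{a'}-\ee_{c'},
\]
respectively. This is true also if $a=c$. In both classes, every vertex $w\notin\{b,a',c'\}$ has as many incoming as outgoing edges, so we may assume that its degree is even, say $2k_w$.

A \emph{pairing} is a partition into pairs of the edge ends at each such $w$. It is \emph{compatible} with an orientation if each pair has one incoming and one outgoing end. Every orientation in either class is compatible with exactly $\prod_wk_w!$ pairings. Hence it is enough to compare the two classes among the orientations compatible with one fixed pairing.

A pairing splits the edges into closed trails and trails with ends in $\{b,a',c'\}$. A compatible orientation is a choice of direction for each trail. Closed trails and trails from $b$ to $b$ contribute nothing to the divergence; let $k$ be their total number. If the remaining trails join $b$ to $a'$ and $b$ to $c'$, each class has $2^k$ compatible orientations. Otherwise a single trail joins $a'$ to $c'$, and then the first class has none and the second has $2^k$.
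\end{proof}

We call a circulation $\gamma$ \emph{subordinate} to a flow $\mu$ if it vanishes wherever $\mu$ does and
\begin{equation}\label{eq:subordinate}
\prod_{ab\in C}\gamma_{ab}\le\prod_{ab\in C}\mu_{ab}\qquad\text{for every cycle $C$.}
\end{equation}

\begin{corollary}\label{cor:mean}
For each nonzero term of~\eqref{eq:density} we have $\overline M=\gamma+F$, where $\gamma$ is a circulation subordinate to $\mu$ and $F$ is a flow with $|F|\le(n-1)^2$.
\end{corollary}
\begin{proof}
Put $z_{ab}=Z_\mu(\bs\beta_T-\ee_a+\ee_b)/Z_\mu(\bs\beta_T)$. Then $z_{aa}=1$, and $z_{ab}z_{bc}\le z_{ac}$ by Lemma~\ref{lem:switch}. So the product of the $z_{ab}$ around a cycle is at most $1$. As $\overline M_{ab}=\mu_{ab}z_{ab}$, every circulation $\gamma\le\overline M$ is subordinate to $\mu$.

The entries of $\partial\overline M=\bs\beta_T$ are at least $-1$ and add up to zero, so $\frac12\|\bs\beta_T\|_1\le n-1$. Decompose $\overline M$ into a circulation and simple paths, each of which has at most $n-1$ arcs.
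\end{proof}

\subsection{An inequality for circulations}
The next lemma shows that the deficit $|\mu|-|\gamma|$ controls the effect of any change of the rates that preserves the invariant vector.

\begin{lemma}\label{lem:circ}
Let $\gamma$ be a circulation subordinate to $\mu$.
\begin{enumerate}
\item We have $|\gamma|\le|\mu|$.
\item Suppose that $\mu_{ab}=f_aJ_{ab}$, where $f_a\ge0$ and $J$ is a circulation. If $\kappa_{ab}\in[0,1]$ and $(\kappa_{ab}J_{ab})$ is a circulation, then
\[
\sum_{a\ne b}(4n+\kappa_{ab})(\gamma_{ab}-\mu_{ab})\le0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Decomposing $\gamma$ into cycles and using~\eqref{eq:subordinate}, we get $\sum\gamma_{ab}\log(\gamma_{ab}/\mu_{ab})\le0$. Since $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$, it follows that
\begin{equation}\label{eq:hellinger}
|\mu|-|\gamma|\ge\sum_{a\ne b}(\sqrt{\gamma_{ab}}-\sqrt{\mu_{ab}})^2 .
\end{equation}
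This proves the first claim.

For the second, put $\mu^*_{ab}=f_bJ_{ab}$. Then $|\mu^*|=|\mu|$, because $J$ is a circulation. Because $\gamma$ is a circulation, $f$ is positive at both ends of each arc in its support, and $\sum\gamma_{ab}\log(f_a/f_b)=0$. Hence~\eqref{eq:hellinger} holds also with $\mu^*$ in place of $\mu$. On the support of $J$ define
\[
r_{ab}=\gamma_{ab}/J_{ab},\qquad h_{ab}=(\sqrt{r_{ab}}-\sqrt{f_a})^2+(\sqrt{r_{ab}}-\sqrt{f_b})^2 .
\]
Adding the two versions of~\eqref{eq:hellinger} gives
\begin{equation}\label{eq:energy}
\sum J_{ab}h_{ab}\le2(|\mu|-|\gamma|).
\end{equation}

We claim that each cycle $C$ in the support of $J$ satisfies
\begin{equation}\label{eq:cycle}
\sum_{ab\in C}(r_{ab}-f_a)\le2n\sum_{ab\in C}h_{ab}.
\end{equation}
Going once around $C$, form the cyclic sequence $\dots,\sqrt{f_a},\sqrt{r_{ab}},\sqrt{f_b},\dots$, which has at most $2n$ terms. Let $z$ be its minimum and $\nu$ the sum of the absolute values of its increments. All its terms lie in $[z,z+\nu/2]$, its positive increments add up to $\nu/2$, and $\nu^2\le2n\sum_Ch_{ab}$ by the Cauchy--Schwarz inequality.

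Let $g(s)=s^2-2z^2\log s$, or $g(s)=s^2$ if $z=0$. On $[z,z+\nu/2]$ we have $0\le g'(s)\le4(s-z)\le2\nu$. By~\eqref{eq:subordinate}, $\prod_Cr_{ab}\le\prod_Cf_a$, and therefore
\[
\sum_{ab\in C}(r_{ab}-f_a)\le\sum_{ab\in C}\bigl(g(\sqrt{r_{ab}})-g(\sqrt{f_a})\bigr)\le2\nu\cdot\frac\nu2=\nu^2 .
\]
This proves~\eqref{eq:cycle}. Now decompose $(\kappa_{ab}J_{ab})$ into cycles and use~\eqref{eq:cycle} and~\eqref{eq:energy}:
\[
\sum\kappa_{ab}(\gamma_{ab}-\mu_{ab})=\sum\kappa_{ab}J_{ab}(r_{ab}-f_a)\le2n\sum\kappa_{ab}J_{ab}h_{ab}\le4n(|\mu|-|\gamma|).\qedhere
\]
\end{proof}

\subsection{The case of a common invariant vector}

\begin{theorem}\label{thm:common}
Let $Q_0,Q_1$ be generators with $\dist(Q_0,Q_1)\le\delta$ and $\bs\pi Q_0=\bs\pi Q_1=\zeros$ for some $\bs\pi>\zeros$. Put $\sigma=(8n+1)\delta$. Then, for all $i\in\St$ and $t>0$,
\[
\Law^{Q_1}_{i,t}\le e^{n^2\sigma}\,\Law^{e^{-\sigma}Q_0}_{i,t}.
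\]
\end{theorem}
\begin{proof}
We may assume that $\delta>0$. For $s\in[0,1]$, let $q_{ab}(s)$ be the rates of $Q_s=(1-s)Q_0+sQ_1$. The set of positive rates does not depend on $s$. Put
\[
\alpha_\pm(s)=\frac{d}{ds}\log(1-s+se^{\pm\delta}),\qquad w=\alpha_+-\alpha_->0,
\]
so that $\int_0^1\alpha_\pm\,ds=\pm\delta$. The function $x\mapsto(x-1)/(1-s+sx)$ is increasing for $x>0$. Hence each positive rate satisfies
\[
\frac d{ds}\log q_{ab}(s)=\alpha_-+w\kappa_{ab}\qquad\text{for some }\kappa_{ab}=\kappa_{ab}(s)\in[0,1].
\]
The flow $(\pi_aq_{ab}(s))$ has zero divergence for all $s$, and so does its derivative. Thus $(\kappa_{ab}\pi_aq_{ab}(s))$ is a circulation.

Define $c(s)$ by $c(1)=1$ and $c'/c=4nw-\alpha_-$. Then $c(0)=e^{-\sigma}$. The generators $c(s)Q_s$ join $e^{-\sigma}Q_0$ to $Q_1$, and their positive rates have logarithmic derivatives $w(4n+\kappa_{ab})$.

Fix $j$, $R$, $\bs\ell$ and $T$, and follow the corresponding term of~\eqref{eq:density} along this path. It is either zero for all $s$ or positive for all $s$. In the second case, \eqref{eq:mean} and Corollary~\ref{cor:mean} give
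\[
\frac d{ds}\log\bigl(q_TZ_\mu(\bs\beta_T)\bigr)
=w\sum(4n+\kappa_{ab})(T_{ab}+F_{ab})+w\sum(4n+\kappa_{ab})(\gamma_{ab}-\mu_{ab}).
\]
The last sum is nonpositive by Lemma~\ref{lem:circ}, applied with $J_{ab}=c(s)\pi_aq_{ab}(s)$ and $f_a=\ell_a/\pi_a$. Moreover, $|T|+|F|\le n(n-1)$. Since $\int_0^1w\,ds=2\delta$, the logarithm of the term increases by at most $(8n+2)n(n-1)\delta\le n^2\sigma$. Summing over $T$ gives the stated inequality for the densities, hence for the measures.
\end{proof}

\begin{remark}
The slowdown $\sigma$ must be of order $n\delta$. Take the walk on the $n$-cycle, $n\ge8$, with rates $1+b$ and $1-b$ in the two directions. Diagonalizing its generator shows that the asymptotic variance of $\sum_a\cos(2\pi a/n)L_a(t)$ is proportional to $1/(b^2+\tan^2(\pi/n))$. Lowering $b$ by $\delta$ from $b=\tan(\pi/n)$ moves the rates by a distance $O(\delta)$ and, to first order in $\delta$, multiplies this variance by $1+\delta\cot(\pi/n)$. A domination valid for all $t$ passes to the Gaussian limits, and so forces $e^\sigma$ to be at least the ratio of the variances.

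If both chains are reversible, only cycles of length two are needed at the end of the proof of Lemma~\ref{lem:circ}. Then $4n$ can be replaced by $8$, and the theorem holds with $\sigma=17\delta$.
\end{remark}

\subsection{The general case}
Rescaling the holding times lets us match the invariant vectors.

\begin{theorem}\label{thm:main}
Let $Q,\widetilde Q$ be $n\times n$ generators with $\dist(Q,\widetilde Q)\le\eps$, and put $\sigma=9n^2\eps$. There is a matrix $\Theta=\diag(\theta_a)$ with $|\log\theta_a|\le(n-1)\eps$ such that, for all $i\in\St$ and $t>0$,
\begin{equation}\label{eq:main}
e^{-n^2\sigma}\,\Law^{e^{\sigma}\Theta Q}_{i,t}\;\le\;\Law^{\widetilde Q}_{i,t}\;\le\;e^{n^2\sigma}\,\Law^{e^{-\sigma}\Theta Q}_{i,t}.
\end{equation}
The same inequalities hold for the laws of $(\phi(t),Y(t))$ in every model of the form~\eqref{eq:level}, with levels in any dimension. If $Q$ is irreducible, one can take $\theta_a=\tau_a(Q)/\tau_a(\widetilde Q)$.
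\end{theorem}
\begin{proof}
Suppose first that $Q$ is irreducible, and take $\Theta$ as indicated. The bound on $\theta_a$ is~\eqref{eq:tree}. The generators $\Theta Q$ and $\widetilde Q$ have the common invariant vector $\bs\tau(\widetilde Q)$, and
\[
\dist(\Theta Q,\widetilde Q)\le n\eps\le\sigma/(8n+1).
\]
Theorem~\ref{thm:common} with $(Q_0,Q_1)=(\Theta Q,\widetilde Q)$ gives the upper bound. With $(Q_0,Q_1)=(e^\sigma\widetilde Q,e^\sigma\Theta Q)$ it gives the lower bound.

If $Q$ is reducible, add $z>0$ to all rates of both generators, which does not increase their distance. Let $z\to0$ along a sequence for which $\Theta$ converges. For fixed $t$ the law $\Law^Q_{i,t}$ is continuous in $Q$ in total variation, so~\eqref{eq:main} passes to the limit.

Finally, the conditional law of $Y(t)$ given $(\phi(t),L(t))$ does not depend on the generator. Integrating it against~\eqref{eq:main} gives the statement on $(\phi(t),Y(t))$.
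\end{proof}

Note that $\eps$ need not be small. For irreducible chains the matrix $\Theta$ is forced up to a scalar factor: by the ergodic theorem, a domination valid for all $t$ requires equal stationary distributions.

\subsection{The matrix exponential}
If we observe only $\phi(t)$, the $n$ clock speeds can be replaced by a single one.

\begin{corollary}\label{cor:exp}
If $\dist(Q,\widetilde Q)\le\eps$, then for all $t>0$
\[
e^{-11n^4\eps}\exp\bigl(e^{10n^2\eps}\,tQ\bigr)\le\exp(t\widetilde Q)\le e^{11n^4\eps}\exp\bigl(e^{-10n^2\eps}\,tQ\bigr).
\]
In particular, each nonzero entry $p(t)$ of $\exp(tQ)$ satisfies
\begin{equation}\label{eq:cond}
\Bigl|\frac{tp'(t)}{p(t)}\Bigr|\le\sum_{a\ne b}\Bigl|\frac{q_{ab}}{p(t)}\frac{\partial p(t)}{\partial q_{ab}}\Bigr|\le11n^4+10n^2\Bigl|\frac{tp'(t)}{p(t)}\Bigr|,
\end{equation}
where the diagonal of $Q$ is regarded as a function of the rates.
\end{corollary}
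\begin{proof}
We first show that, for any diagonal $\Theta$ with entries in $[1,\bar\theta]$,
\begin{equation}\label{eq:clock}
\exp(t\Theta Q)\le\bar\theta^{\,n^2}\exp(tQ).
\end{equation}
Regard~\eqref{eq:density} as defining $\rho_Q(\bs\ell)$ for all $\bs\ell$ with support $R$. By Corollary~\ref{cor:mean} and Lemma~\ref{lem:circ}, $|\overline M|-|\mu|\le(n-1)^2$. So~\eqref{eq:mean} gives $\rho_Q(\lambda\bs\ell)\le\lambda^{(n-1)^2}\rho_Q(\bs\ell)$ for $\lambda\ge1$. Also, by~\eqref{eq:density},
\[
\rho_{\Theta Q}(\bs\ell)=\rho_Q(\Theta\bs\ell)\prod_{a\in R\setminus\{j\}}\theta_a .
\]
For $\bs\ell$ with sum $t$, put $\lambda=\sum_a\theta_a\ell_a/t\in[1,\bar\theta]$ and $\bs\ell'=\Theta\bs\ell/\lambda$. The map $\bs\ell\mapsto\bs\ell'$ is a bijection of the simplex with Jacobian $\lambda^{-|R|}\prod_{a\in R}\theta_a$. Hence
\[
\rho_{\Theta Q}(\bs\ell)\,d\bs\ell\le\lambda^{(n-1)^2+|R|}\rho_Q(\bs\ell')\,d\bs\ell'\le\bar\theta^{\,n^2}\rho_Q(\bs\ell')\,d\bs\ell' .
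\]
Integrating and summing over $R$ proves~\eqref{eq:clock}.

Now take $\Theta$ from Theorem~\ref{thm:main} and write $e^{-\sigma}\Theta Q=(e^{n^2\eps}\Theta)(e^{-10n^2\eps}Q)$. The first factor has diagonal entries in $[1,e^{2n^2\eps}]$, so~\eqref{eq:main} and~\eqref{eq:clock} give the upper bound. Exchanging $Q$ and $\widetilde Q$ and rescaling $t$ gives the lower bound. Letting $\eps\to0$ gives the right inequality in~\eqref{eq:cond}. The left one follows by scaling all rates by the same factor.
\end{proof}

Thus, up to polynomial factors in $n$, a transition probability is exactly as sensitive to the whole set of rates as it is to the single parameter $t$.

\subsection{Reflected Markov-modulated Brownian motion}
Theorem~\ref{thm:main} applies directly to the transient law of a free MMBM. It also reaches the steady state of the reflected process. Let $V=\diag(v_a)\ge0$ and $D=\diag(d_a)$. In the model $(V,D,Q)$ the level has drift $d_a$ and variance $2v_a$ in state $a$, and is reflected at $0$. Its invariant density solves $\bs p''V-\bs p'D+\bs pQ=\zeros$, as in~\cite{NP16}. When $Q$ is irreducible and the mean drift is negative, we define its \emph{tail vector} $\bs\psi(x)$ by $\psi_j(x)=\PP(Y>x\mid\phi=j)$ in the steady state.

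\begin{corollary}\label{cor:mmbm}
Let $Q,\widetilde Q,\Theta,\sigma$ be as in Theorem~\ref{thm:main}, with $Q$ irreducible. If $(V,D,\widetilde Q)$ has negative mean drift, then so has $(\Theta^{-1}V,\Theta^{-1}D,Q)$. Their respective tail vectors $\widetilde{\bs\psi}$ and $\bs\psi$ satisfy
\[
e^{-3n^2\sigma}\bs\psi(e^{\sigma}x)\le\widetilde{\bs\psi}(x)\le e^{3n^2\sigma}\bs\psi(e^{-\sigma}x)\qquad\text{for all }x\ge0 .
\]
\end{corollary}
\begin{proof}
The models $(\Theta^{-1}V,\Theta^{-1}D,Q)$ and $(V,D,\Theta Q)$ differ by a time change that depends only on $\phi$. They have mean drifts of the same sign and the same tail vector. As $\Theta Q$ and $\widetilde Q$ share their stationary distribution, the first claim follows.

Let $Q_0,Q_1$ be the time reversals of $\Theta Q$ and $\widetilde Q$, in either order. They satisfy the hypotheses of Theorem~\ref{thm:common} with the present $\sigma$. By the usual duality~\cite{Asm95}, the two tail vectors have entries $\psi^{Q_k}_j(x)=\PP_j(\sup_tY(t)>x)$, where $Y$ is the free process with parameters $(V,D,Q_k)$, started at level $0$. It suffices to prove that $\bs\psi^{Q_1}(x)\le e^{3n^2\sigma}\bs\psi^{Q_0}(e^{-\sigma}x)$.

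Assume first that all $v_a>0$. Let $\mathcal N(\cdot\,;s)$ be the centred normal density with variance $s$. The expected occupation density of the free process is the finite, continuous matrix function
\[
H^{Q_k}_{ij}(x)=\int_0^\infty\EE_i\Bigl[\mathcal N\Bigl(x-\sum_ad_aL_a(t);\,2\sum_av_aL_a(t)\Bigr)1_{\{\phi(t)=j\}}\Bigr]dt .
\]
The occupation times under $cQ_0$ at time $t$ are distributed as $1/c$ times those under $Q_0$ at time $ct$. For $c\le1$ we have $\mathcal N(y;cs)\le c^{-1/2}\mathcal N(y;s)$, so a change of variable gives $H^{cQ_0}(x)\le c^{-1/2}H^{Q_0}(cx)$. Together with Theorem~\ref{thm:common}, this yields
\[
H^{Q_1}(x)\le\alpha H^{Q_0}(e^{-\sigma}x),\qquad H^{Q_0}(0)\le\alpha H^{Q_1}(0),\qquad \alpha=e^{(n^2+1/2)\sigma}.
\]

Let $\Phi_k(x)_{ij}$ be the probability that the free process started in state $i$ reaches level $x$, and first does so in state $j$. Then $\bs\psi^{Q_k}(x)=\Phi_k(x)\ones$ and, by the strong Markov property, $H^{Q_k}(x)=\Phi_k(x)H^{Q_k}(0)$. There is also a vector $\bs w\ge\zeros$ with $H^{Q_1}(0)\bs w=\ones$. Indeed, the probability of ever visiting level $0$ is a harmonic function of the starting point away from that level, and the It\^o--Tanaka formula applied to it gives this identity with $\bs w=-V(\bs\psi^{Q_1})'(0+)$. With $x'=e^{-\sigma}x$, we conclude that
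\[
\bs\psi^{Q_1}(x)=H^{Q_1}(x)\bs w\le\alpha\Phi_0(x')H^{Q_0}(0)\bs w\le\alpha^2\Phi_0(x')H^{Q_1}(0)\bs w=\alpha^2\bs\psi^{Q_0}(x').
\]

For singular $V$, apply this to $V+zI$ and let $z\to0$. The suprema converge in law because the mean drift is negative. Hence the inequality holds for all but countably many $x$, and for all $x$ by right continuity.
\end{proof}

So errors in $Q$ amount to errors in the diagonal data $V,D$ and in the level $x$. The constants do not deteriorate near null recurrence, and they hold arbitrarily far into the tail.

\section{Componentwise stability of a squaring algorithm}\label{sec:stability}

\subsection{The algorithm}
We now turn to computing $\exp(tQ)$. Algorithm~\ref{algo:exp} takes one implicit Euler step and squares it repeatedly. To \emph{normalize} a matrix means to divide each row by its sum, and $U=\ones\ones^\top/n$.

\begin{algorithm}[ht]
\KwIn{the rates of a generator $Q$, a time $t>0$, a threshold $\eta\in(0,1/2]$.}
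\KwOut{an approximation of $\exp(tQ)$.}
set $k=\lceil\log_2(3\uu^{-2}\log(2/\eta))\rceil$ and $N=2^k$\;
compute $W=(I-tQ/N)^{-1}$ by GTH, from the triplet $(\offdiag(-tQ/N),\ones,\ones)$\;
set $P=W+(\eta/N)U$ and normalize $P$\;
\For{$l=1,\dots,k$}{replace $P$ by $P^2$ and normalize it\;}
\Return{$P$}\;
\caption{A subtraction-free algorithm for the exponential of a generator.}\label{algo:exp}
\end{algorithm}

In double precision with $\eta=10^{-100}$, it performs $k=116$ squarings on every input. The usual analysis of squaring lets the error double at each step, which would be useless here. We shall prove that, thanks to the normalization, the errors of the $k$ steps only add up.

\subsection{Componentwise perturbation bounds}
A rounded iterate need not be the exponential of a generator, so we need a perturbation bound in discrete time. It rests on the following discrete form of the steepest increase property, where $\omega\ge1$:
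\begin{equation}\label{eq:growth}
A^{x+1}\le(1+\omega/x)A^x\qquad\text{for all integers }x\ge\omega .
\end{equation}

\begin{lemma}\label{lem:powers}
Let $A$ be a positive stochastic matrix satisfying~\eqref{eq:growth}. Let $E$ satisfy $E\ones=\zeros$ and $-A\le E\le A$. For $m\ge1$, put $p=(A^m)_{ij}$ and $\dot p=\frac d{ds}((A+sE)^m)_{ij}\big|_{s=0}$. Then
\[
|\dot p|\le n\bigl(7+64\omega+4\log(1/p)\bigr)\,p .
\]
\end{lemma}
\begin{proof}
By linearity, it suffices to prove the bound without the factor $n$ when only row $a$ of $E$ is nonzero. Put
\[
g_s=(A^s)_{ia},\qquad h_s=(A^s)_{aj},\qquad K_w=\sum_{s=0}^wg_sh_{w-s},
\]
with $K_w=0$ for $w<0$. Let $f_x$ be the probability that the chain with transition matrix $A$, started at $a$, first returns to $a$ at time $x\ge1$. Define $\dot f_x$ by the same sum over paths, with the first step weighted by $E$ in place of $A$. Then $|\dot f_x|\le f_x$, $\sum f_x=1$ and $\sum\dot f_x=0$.

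In $\dot p=\sum_{s<m}g_s(EA^{m-1-s})_{aj}$, split the paths according to their first return to $a$ after time $s$. Those that return by time $m$ contribute $\sum_x\dot f_xK_{m-x}$. For the others, $s$ is the last visit to $a$, so they contribute at most $p$ in absolute value. The same splitting shows that $\sum_xf_xK_{m-x}\le K_m$. Therefore
\begin{equation}\label{eq:pdot}
|\dot p|\le p+\sum_xf_x|K_{m-x}-K_m|\le p+2\sum_xf_x(K_m-K_{m-x})^+ .
\end{equation}

Next we bound the growth of $K$. Let $w\ge4\omega$. There are at least $w/4$ integers in $[w/4,3w/4]$, so one of them, $c$, satisfies $g_ch_{w-c}\le4K_w/w$. By~\eqref{eq:growth},
\[
K_{w+1}=\sum_{s=0}^cg_sh_{w-s+1}+\sum_{s=c}^wg_{s+1}h_{w-s}\le\Bigl(1+\frac{4\omega}w\Bigr)(K_w+g_ch_{w-c})\le e^{8\omega/w}K_w .
\]
If $1\le x\le m/(16\omega)$, then $m-x\ge m/2\ge4\omega$, and so $K_m\le e^{16\omega x/m}K_{m-x}$. Thus, for every $x\geq1$,
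\[
(K_m-K_{m-x})^+\le\chi(x)K_m,\qquad\chi(x)=\min(1,16\omega x/m).
\]
With $\bar\chi=\sum_xf_x\chi(x)\in(0,1]$, inequality~\eqref{eq:pdot} gives $|\dot p|\le p+2\bar\chi K_m$.

Let $\nu$ be the number of visits to $a$ at times $0,\dots,m$ by the chain $X$ started at $i$. Then $K_m=\EE[\nu1_{\{X_m=j\}}]$. If $\nu\ge l+1$, the first $l$ return times $x_1,\dots,x_l$ add up to at most $m$, so $\sum_r\chi(x_r)\le16\omega$. These times are independent with law $f$, and $e^{-y}\le1-y/2$ on $[0,1]$. Markov's inequality gives $\PP(\nu\ge l+1)\le e^{16\omega-l\bar\chi/2}$. Hence $\PP(\bar\chi(\nu-1)>y)\le e^{16\omega-y/2}$ for $y\ge0$, and
\[
\bar\chi K_m\le p+\int_0^\infty\min\bigl(p,e^{16\omega-y/2}\bigr)dy=\bigl(3+32\omega+2\log(1/p)\bigr)p.\qedhere
\]
\end{proof}

\subsection{Stability of the growth condition}
To apply Lemma~\ref{lem:powers} to the computed iterates, we must know that they satisfy~\eqref{eq:growth}. For large $x$, this is a much finer statement than any error bound we have for their powers. The following lemma recovers it from a coarse inequality.

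\begin{lemma}\label{lem:halving}
Let $A\ge0$ satisfy $A^{(2n+1)s}\le9A^{2ns}$ for all integers $s\ge1$. Then~\eqref{eq:growth} holds with $\omega=32n$.
\end{lemma}
\begin{proof}
Suppose that $A^{ys}(KI-A^s)\ge0$ for all $s\geq 1$, where $K>0$. Then
\[
2K\,A^{2ys}\Bigl(\frac{K+1}2I-A^s\Bigr)=A^{2ys}(KI-A^{2s})+\bigl(A^{ys}(KI-A^s)\bigr)^2\ge0 .
\]
So the property persists when we double $y$ and halve $K-1$. Starting from $y=2n$ and $K=9$, and taking $s=1$ after $r$ such steps, we obtain $A^{x+1}\le(1+8\cdot2^{-r})A^x$ for all $x\ge2^{r+1}n$. Given $x\ge2n$, choose $r$ with $2^{r+1}n\le x<2^{r+2}n$. Then $8\cdot2^{-r}\le32n/x$.
\end{proof}

In exact arithmetic, line~3 of the algorithm produces
\[
G=(1-z)W+zU,\qquad z=\frac{\eta}{N+\eta}.
\]
We set $\Lambda=\log(2nN/\eta)$. All entries of $G$, hence of all its positive powers, are at least $z/n\ge e^{-\Lambda}$.

\begin{lemma}\label{lem:G}
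We have $G^{(2n+1)s}\le e\,G^{2ns}$ for all integers $s\ge1$.
\end{lemma}
\begin{proof}
Let $\Pi(y)=\exp(ytQ/N)$. For integers $x\ge1$,
\begin{equation}\label{eq:gamma}
W^x=\int_0^\infty\frac{y^{x-1}e^{-y}}{(x-1)!}\,\Pi(y)\,dy .
\end{equation}
Theorem~\ref{thm:yao} says that $y\Pi'(y)\le(n-1)\Pi(y)$. Integrating by parts, we get $xW^{x+1}\le(x+n-1)W^x$.

Since $SU=U$ for every stochastic $S$, we have
\[
G^x=(1-z)^xW^x+\sum_{r=0}^{x-1}B_r,\qquad B_r=z(1-z)^rUW^r .
\]
Moreover, $(r+1)B_{r+1}\le(r+2n)B_r$. For $r\ge1$ this follows from the bound on $W$, and for $r=0$ from $UW\le nU$. Summing over $r<x$ gives $xB_x\le2n\sum_{r<x}B_r$. Hence $G^{x+1}\le(1+2n/x)G^x$ for all $x\ge1$. Apply this for $x=2ns,\dots,2ns+s-1$.
\end{proof}

For positive stochastic matrices, define $\dist_\infty(A,B)=\sup_{x\ge1}\dist(A^x,B^x)$. The next lemma bounds the effect of one rounding error on all later powers.

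\begin{lemma}\label{lem:step}
Put $\Gamma=2n(9+2048n+4\Lambda)$. Let $A,B$ be positive stochastic matrices and $m\ge1$ an integer. Then
\[
\dist_\infty(B,G^m)\le\dist_\infty(A,G^m)+\Gamma\dist(A,B),
\]
provided that the right-hand side is less than $1/2$.
\end{lemma}
\begin{proof}
Let $A_\lambda=A+\lambda(B-A)$ for $\lambda\in[0,1]$, and let $\epsilon=\dist(A,B)<1$. The entries of $B-A$ are bounded in absolute value by those of $2\epsilon A_\lambda$.

The function $\varphi(\lambda)=\dist_\infty(A_\lambda,G^m)$ is continuous. Indeed, the entries of all $A_\lambda$ and of their powers are at least some $c>0$. Multiplication by $A_\lambda$ contracts row vectors with zero sum by the factor $1-nc$ in the $1$-norm. A telescoping sum then gives $\|A_\lambda^x-A_{\lambda'}^x\|_\infty\le\|A_\lambda-A_{\lambda'}\|_\infty/(nc)$ for all $x$.

Suppose that $\varphi(\lambda)\le1/2$. By Lemma~\ref{lem:G},
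\[
A_\lambda^{(2n+1)s}\le e^{1/2}G^{(2n+1)sm}\le e^{3/2}G^{2nsm}\le e^2A_\lambda^{2ns}\le9A_\lambda^{2ns}.
\]
So $A_\lambda$ satisfies~\eqref{eq:growth} with $\omega=32n$, by Lemma~\ref{lem:halving}. The entries of its powers are at least $e^{-\Lambda-1/2}$. Lemma~\ref{lem:powers} now gives $|\frac d{d\lambda}\log(A_\lambda^x)_{ij}|\le\Gamma\epsilon$ for all $i,j,x$.

Hence $\varphi(\lambda)\le\varphi(0)+\lambda\Gamma\epsilon<1/2$ as long as $\varphi\le1/2$ on $[0,\lambda]$. By continuity, this holds up to $\lambda=1$.
\end{proof}

\subsection{Putting everything together}

\begin{theorem}\label{thm:alg}
There is an absolute constant $C$ with the following property. Let $k$ be as in Algorithm~\ref{algo:exp}, let $\Lambda=\log(2^{k+1}n/\eta)$, and suppose that
\[
\delta:=C\,n^2(n+\Lambda)(n^2+k)\,\uu\le1 .
\]
Then, for every $n\times n$ generator $Q$ and every $t>0$, the algorithm uses $O(kn^3)$ floating-point operations, and its computed result $\widehat P$ satisfies
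\[
\bigl|\widehat P_{ij}-\exp(tQ)_{ij}\bigr|\le\delta\exp(tQ)_{ij}+4\eta\qquad\text{for all }i,j.
\]
\end{theorem}
\begin{proof}
We start with the rounding errors. Let $\widehat P_l$ be the computed matrix after $l$ passes through the loop, and let $P_l$ be its exact normalization. All operations act on nonnegative numbers. Together with~\eqref{eq:resolvent} and~\eqref{eq:gth}, this gives
\[
\dist(P_0,G)=O(n^3\uu),\qquad\dist(P_{l+1},P_l^2)=O(n\uu),\qquad\dist(\widehat P_l,P_l)=O(n\uu).
\]
Exact squaring does not increase $\dist_\infty$, since it only restricts the supremum to even powers. We apply Lemma~\ref{lem:step} first to $(A,B)=(G,P_0)$ with $m=1$, and then to $(A,B)=(P_l^2,P_{l+1})$ with $m=2^{l+1}$. If $C$ is large enough, its proviso holds at each step, and we obtain
\begin{equation}\label{eq:rounding}
\dist(\widehat P,G^N)=O\bigl(\Gamma n(n^2+k)\uu\bigr).
\end{equation}

We now treat the truncation error. Let $W_\pm$ and $G_\pm$ be defined like $W$ and $G$, with $t$ replaced by $e^{\pm\uu}t$. By~\eqref{eq:resolvent}, $\dist(G_\pm,G)\le2n\uu$, so Lemma~\ref{lem:step} gives $\dist(G_\pm^N,G^N)\le2n\Gamma\uu$. Combining this with~\eqref{eq:rounding}, and enlarging $C$ if necessary, we get
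\begin{equation}\label{eq:pm}
\dist(\widehat P,G_\pm^N)+2n\uu\le\delta/2 .
\end{equation}
The matrix $G_\pm^N$ is a convex combination of $W_\pm^N$, with weight $(1-z)^N\ge1-\eta$, and another stochastic matrix. Hence its entries differ from those of $W_\pm^N$ by at most $\eta$.

By~\eqref{eq:gamma}, $W_\pm^N=\EE\exp(e^{\pm\uu}\zeta tQ)$, where $\zeta$ is the average of $N$ independent standard exponential variables. Chernoff's bound and the choice of $N$ give
\[
\PP(|\log\zeta|>\uu)\le e^{-N(e^{\uu}-1-\uu)}+e^{-N(e^{-\uu}-1+\uu)}\le2e^{-N\uu^2/3}\le\eta .
\]
Outside this event, $e^{\uu}\zeta\in[1,e^{2\uu}]$ and $e^{-\uu}\zeta\in[e^{-2\uu},1]$. Writing $p=\exp(tQ)_{ij}$ and using Theorem~\ref{thm:yao}, we find
\[
(G_+^N)_{ij}\le e^{2n\uu}p+2\eta,\qquad(G_-^N)_{ij}\ge e^{-2n\uu}p-2\eta .
\]
With~\eqref{eq:pm}, this gives $e^{-\delta/2}p-2\eta\le\widehat P_{ij}\le e^{\delta/2}(p+2\eta)$. The result follows since $\delta\le1$.
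\end{proof}

Every entry larger than $\eta/\uu$ is thus computed with relative error at most $\delta+4\uu$. The logarithmic dependence on $\eta$ reflects the problem itself, since $p=e^{-qt}$ has condition number $\log(1/p)$.

\begin{remark}
The algorithm applies to any M-matrix $M$ given by a triplet $(\offdiag(M),\bs v,\bs w)$, that is, with $M\bs v=\bs w\ge\zeros$ and $\bs v>\zeros$. Put $\Delta=\diag(\bs v)$. Bordering $-\Delta^{-1}M\Delta$ with an absorbing state, entered from $a$ at rate $w_a/v_a$, gives a generator without any subtraction. The leading block of its exponential at time $x$ is $\Delta^{-1}\exp(-xM)\Delta$. In particular, the triplet returned by the algorithm of~\cite{NP16} is the input needed to evaluate the exponential in the invariant density of an MMBM, at any level $x$.
\end{remark}

\section{Conclusions}
We have shown that a relative perturbation of the rates of a finite Markov chain acts on its occupation times and current state like a small change in the speeds of its clocks. The comparison holds for all times and all events, with constants that depend only on the number of states. It applies to all Markov-modulated L\'evy processes and to the steady state of reflected MMBM, and it determines the componentwise condition number of $\exp(tQ)$ up to polynomial factors in $n$. We have also shown that this exponential can be computed without subtractions, with a cost and an accuracy that are independent of stiffness.

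All the bounds are worst-case, and we have not tested the algorithm numerically. The order of the slowdown in Theorem~\ref{thm:common} is optimal, but we do not know the best powers of $n$ in Theorems~\ref{thm:main} and~\ref{thm:alg}.

\end{document}
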